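\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{Hughes}{Hughes}
\newtheorem*{SupH}{Sup Hypothesis $H_k(\theta)$}
\newtheorem*{HuaWeil}{Hua and Weil}
\newtheorem*{vdC}{Van der Corput}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Discrete $k$-spherical maximal functions]{A short proof of the restricted weak-type estimates for discrete $k$-spherical maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

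\begin{document}

\begin{abstract}
We give a short proof of Hughes's restricted weak-type theorem for discrete $k$-spherical maximal functions, $k\ge3$, over sets of radii of prescribed density. The major arcs are dominated pointwise by an integral of maximal functions of modulated averages over cubes. Each of these is controlled by Plancherel's theorem and the Hardy--Littlewood inequality, and the integral converges in norm even for some $p<d/(d-k)$. No surface measure, transference principle or approximation formula for the spherical multiplier is needed, and the range of exponents obtained is larger than the original one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let the degree $k\ge3$ and the dimension $d>2k$ be integers, and put $F(y)=|y_1|^k+\dots+|y_d|^k$. We write $\cR_{k,d}$ for the set of $r>0$ for which the \emph{arithmetic $k$-sphere}
\[
S_r=\{y\in\Z^d:F(y)=r^k\}
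\]
is non-empty. Given $\cR\subset\cR_{k,d}$ and a function $f$ on $\Z^d$, define
\[
A_rf(x)=\frac1{\#S_r}\sum_{y\in S_r}f(x-y),
\qquad
M_\cR f=\sup_{r\in\cR}|A_rf|.
\]
The set $\cR$ has \emph{density-parameter at most} $\delta\ge0$ if $\#\{r\in\cR:r\le X\}\lesssim X^\delta$ for $X\ge1$. As in \cite{H2}, we work throughout in dimensions for which
\begin{equation}\label{eq:count}
\#S_r\gtrsim r^{d-k}\qquad(r\in\cR_{k,d}).
\end{equation}
When $d>k(k+2)$ this is automatic, by the asymptotic formula in Waring's problem; see \cite[Section 1]{ACHK}.

\subsection{Previous results}

The subject began with Magyar's bounds for radii in a single dyadic block \cite{M1}. In degree two, Magyar, Stein and Wainger \cite{MSW} proved that the full maximal function is bounded on $\ell^p(\Z^d)$ for $d\ge5$ and $p>d/(d-2)$. At the endpoint Ionescu \cite{I} obtained restricted weak type, and Lai and Liu \cite{LL} recently obtained weak type. Higher degrees were treated in \cite{M2} and \cite{H1}. The theorem that concerns us is stated in terms of an inequality of Weyl type.

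\begin{SupH}
Whenever $1\le a<q$ are coprime and $|t-a/q|\le q^{-2}$, one has, uniformly in $a,q,t$, $\xi\in\R$ and $N\in\N$,
\[
\Big|\sum_{n=1}^Ne(tn^k+\xi n)\Big|\lesssim N\big(q^{-1}+N^{-1}+qN^{-k}\big)^\theta .
\]
\end{SupH}

\begin{remark}
In \cite{H2} the hypothesis is printed with $q\le N$. We read this as a misprint for $q\le N^k$, beyond which the inequality is trivial. For $q\le N$ the last two terms in the bracket would be redundant, and the proof in \cite{H2} itself applies the hypothesis on the minor arcs, where $q>N$, through \cite[Lemma 6.2]{H1}. We use it only on the minor arcs.
\end{remark}

\begin{Hughes}[{\cite[Theorem 1]{H2}}]
Suppose that $H_k(\theta)$ holds with $0<\theta<1/2$, that $d>\max\{k(k+2),k/\theta\}$, and that $\cR$ has density-parameter at most $\delta$. Then $M_\cR$ is bounded from $\ell^{p,1}(\Z^d)$ to $\ell^{p,\infty}(\Z^d)$, where
\begin{equation}\label{eq:Hughes}
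p=\max\Big\{\frac d{d-k},\ 1+\frac{\delta k}{2(d-k(k+2))+\delta k},\ 1+\frac{\delta}{2(d\theta-k)+\delta}\Big\}.
\end{equation}
\end{Hughes}

The original proof starts from the Approximation Formula of \cite{H1}, which expands the multiplier of $A_r$ in Gauss sums and Fourier transforms of the continuous surface measure. The main term is then split into high and low frequencies. These are estimated with the transference principle of \cite{MSW}, the Bruna--Nagel--Wainger bounds, an $L^2$ maximal lemma of Bourgain and Ste\v{c}kin's sharp bound for Gauss sums.

Anderson, Cook, Hughes and Kumchev \cite{ACHK} later improved the non-endpoint results, again through an approximation formula, and Cook and Hughes \cite{CH} treated lacunary radii for general forms. In degree two there are other proofs. Kesler, Lacey and Mena \cite{KLM} recover Ionescu's theorem from a sparse bound. Closest in spirit to this paper is the work of Lyall, Magyar, Newman and Woolfitt \cite{LMNW}, who prove $\ell^2$-boundedness without transference or Stein's spherical maximal theorem.

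\subsection{Summary of results}

Set
\[
p_*=\frac{d-1}{d-1-3k/4}.
\]
Its conjugate exponent is $4(d-1)/(3k)$, which exceeds $d/k$ because $d>4$. Hence $p_*<d/(d-k)<2$.

\begin{theorem}\label{thm:main}
Suppose that $H_k(\theta)$ holds with $0<\theta<1$, that $d>k/\theta$, and that $\cR$ has density-parameter at most $\delta$. Then $M_\cR$ is bounded from $\ell^{p,1}(\Z^d)$ to $\ell^{p,\infty}(\Z^d)$ whenever
\[
p_*<p\le2\qquad\text{and}\qquad p\ge1+\frac{\delta}{2(d\theta-k)+\delta}.
\]
\end{theorem}

The exponent \eqref{eq:Hughes} meets both conditions, so Theorem~\ref{thm:main} contains Hughes's theorem. The first entry of the maximum has been lowered and the second has disappeared. A few more lines give the mean value variant.

\begin{theorem}\label{thm:mean}
Suppose that $H_k(\theta)$ holds with $0<\theta<1$, and that for some integer $s$ with $k<s<d/2$,
\begin{equation}\label{eq:MVH}
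\int_\T\Big|\sum_{n=1}^Ne(tn^k)\Big|^{2s}dt\lesssim N^{2s-k}\qquad(N\in\N).
\end{equation}
If $\cR$ has density-parameter at most $\delta<2\theta(d-2s)$, then $M_\cR$ is bounded from $\ell^{p,1}(\Z^d)$ to $\ell^{p,\infty}(\Z^d)$ whenever $p_*<p\le2$ and $p\ge1+\delta/(2\theta(d-2s))$.
\end{theorem}

Condition \eqref{eq:MVH} is the Mean Value Hypothesis of \cite{H2}, and Theorem~\ref{thm:mean} contains Theorem~2 of that paper.

Two observations shorten the proof. The first concerns Magyar's device \cite{M1} of taking absolute values inside the circle method integral, which leaves only the dyadic size $R$ of the radius. It can be used for all scales at once. We write a point of a major arc as $a/q+u/R^k$ and take the supremum over $R$ with $a/q$ and the \emph{rescaled} variable $u$ held fixed. What results is a dyadic maximal function over solid cubes, and spheres play no further part.

The second observation is that, for $k\ge3$, the exponent $d/(d-k)$ is not critical for the major arcs. The reason is that normalized Gauss sums to a prime modulus $q$ are $O(q^{-1/2})$, well below the general bound. We can therefore lose logarithms, and even the cancellation in one whole coordinate, and still sum by the triangle inequality.

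The other ingredients are known. Comparing with Hardy--Littlewood averages through a square function is a standard technique, used in the arithmetic setting by Bourgain \cite{B2}. Factoring out a Gauss sum multiplier that does not depend on the scale comes from \cite{MSW}. Our major arcs are those of \cite{ACHK}. Lemma~\ref{lem:weyl}, which we prove in full, is a form of an estimate of Br\"udern and Robert \cite[Theorem 3]{BR}. The closing step is Hughes's combination of the union bound with the interpolation argument of Bourgain \cite{B1} and Ionescu \cite{I}.

\subsection{Outline of the paper}

Section~\ref{sec:decomp} gives the pointwise decomposition and disposes of the minor arcs. Section~\ref{sec:major} bounds the major arcs. Theorems~\ref{thm:main} and~\ref{thm:mean} are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:explicit} records an unconditional range.

\subsection{Notations}

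We write $e(t)=e^{2\pi it}$, $\T=\R/\Z$ and $\widehat f(\xi)=\sum_xf(x)e(x\cdot\xi)$. The norm of $\ell^p(\Z^d)$ is $\|\cdot\|_p$, and $p'=p/(p-1)$. The letter $R$ always denotes a power of two. A \emph{fraction} $a/q$ always has $1\le a\le q$ and $(a,q)=1$. Implied constants may depend on $d,k,p,\theta,\delta,s,\epsilon$ and on the constants in the hypotheses, but on nothing else.

Let $Q_L=\{0,\dots,L-1\}^d$. The Hardy--Littlewood operator
\[
\cH f(x)=\sup_{L\in\N}L^{-d}\sum_{y\in Q_L}|f(x-y)|
\]
is of weak type $(1,1)$ and bounded on $\ell^2(\Z^d)$.

\section{The pointwise decomposition}\label{sec:decomp}

For odd $k$ the function $F$ is not a polynomial, so we first pass to one orthant. Given $r\in\cR_{k,d}$, let $R$ be the power of two with $r<R\le2r$, and put
\[
A_r^+f(x)=R^{k-d}\sum_{y\in S_r\cap Q_R}f(x-y).
\]
The sphere $S_r$ is covered by the images of $S_r\cap Q_R$ under the $2^d$ maps $\rho(x)=(\pm x_1,\dots,\pm x_d)$. Thus \eqref{eq:count} gives
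\begin{equation}\label{eq:orthant}
A_rf(x)\lesssim\sum_\rho A_r^+(f\circ\rho)(\rho x)\qquad(f\ge0).
\end{equation}

Define the modulated cube averages and the normalized Weyl sums
\[
T_{R,t}f(x)=R^{-d}\sum_{y\in Q_R}e(tF(y))f(x-y),
\qquad
W_R(t,\xi)=\frac1R\sum_{0\le n<R}e(tn^k+\xi n).
\]
The multiplier of $T_{R,t}$ is $\prod_{j=1}^dW_R(t,\xi_j)$. By orthogonality,
\begin{equation}\label{eq:circle}
A_r^+f=R^k\int_\T e(-r^kt)\,T_{R,t}f\,dt.
\end{equation}

\subsection{The major arcs}

For $q\in\N$ and $u\in\R$ let
\[
\cD(q,u)=\{R:\ R\ge q\ \text{ and }\ R\ge4kq|u|\}.
\]
The major arcs $\mathfrak M_R\subset\T$ consist of the points $a/q+u/R^k$ with $R\in\cD(q,u)$. The minor arcs are $\mathfrak m_R=\T\setminus\mathfrak M_R$. Put
\begin{gather*}
T^*_{a/q,u}f=\sup_{R\in\cD(q,u)}\big|T_{R,\,a/q+u/R^k}f\big|,
\qquad
\cT f=\sum_{a/q}\int_\R T^*_{a/q,u}f\,du,\\
E_rf=R^k\int_{\mathfrak m_R}e(-r^kt)\,T_{R,t}f\,dt.
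\end{gather*}
On each major arc in \eqref{eq:circle}, take absolute values and substitute $t=a/q+u/R^k$. Since $R^k\,dt=du$, we obtain, for every radius $r$,
\begin{equation}\label{eq:pointwise}
|A_r^+f|\le\cT f+|E_rf|.
\end{equation}

\subsection{The minor arcs}

\begin{lemma}\label{lem:minor}
If $H_k(\theta)$ holds with $0<\theta<1$, then
\begin{equation}\label{eq:minorsup}
|W_R(t,\xi)|\lesssim R^{-\theta}\qquad(t\in\mathfrak m_R,\ \xi\in\T).
\end{equation}
If also $d>k/\theta$, then $\big\|\sup_{r>X}|E_rf|\big\|_2\lesssim X^{-(d\theta-k)}\|f\|_2$ for all $X\ge1$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem there is a fraction with $q\le4kR^{k-1}$ and, modulo $1$,
\[
|t-a/q|\le(4kqR^{k-1})^{-1}\le q^{-2}.
\]
If $q\le R$, this places $t$ in $\mathfrak M_R$. So for $t\in\mathfrak m_R$ we have $R<q\le4kR^{k-1}$, and $H_k(\theta)$ with $N=R$ gives \eqref{eq:minorsup}. (The terms $n=0$ and $n=R$ change $W_R$ by at most $2/R$.) Next,
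\[
\sup_{r>X}|E_rf|\le\sum_{R>X}R^k\int_{\mathfrak m_R}|T_{R,t}f|\,dt.
\]
By Minkowski's inequality, Plancherel's theorem and \eqref{eq:minorsup}, the right side has $\ell^2$ norm $\lesssim\sum_{R>X}R^{k-d\theta}\|f\|_2\lesssim X^{k-d\theta}\|f\|_2$.
\end{proof}

\section{The major arcs are of strong type for $p>p_*$}\label{sec:major}

Nothing in this section depends on $H_k(\theta)$.

\begin{theorem}\label{thm:major}
If $p_*<p\le2$, then $\|\cT f\|_p\lesssim\|f\|_p$.
\end{theorem}

We measure the size of a modulus by its Gauss sums. Let
\[
G(a,q,b)=\frac1q\sum_{x\bmod q}e\Big(\frac{ax^k+bx}q\Big),
\qquad
g(q)=\max_{(a,q)=1,\ b\in\Z}|G(a,q,b)|.
\]
We use two classical bounds, \cite[Theorem 7.1]{V} and \cite{W}.

\begin{HuaWeil}
For every $\epsilon>0$ one has $g(q)\lesssim q^{-1/k+\epsilon}$. For primes $\varpi$ one has $g(\varpi)\lesssim\varpi^{-1/2}$.
\end{HuaWeil}

Set
\[
B=B(q,u)=g(q)\log(2q)\,(1+|u|)^{-1/k}.
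\]
Hua's bound gives $B\le g(q)\log(2q)\lesssim1$. Theorem~\ref{thm:major} rests on one $\ell^2$ estimate.

\begin{lemma}\label{lem:l2}
Uniformly in $a/q$ and $u$, we have $\|T^*_{a/q,u}f\|_2\lesssim B^{d-1}\|f\|_2$.
\end{lemma}

\subsection{Deduction of Theorem~\ref{thm:major} from Lemma~\ref{lem:l2}}

Since $T^*_{a/q,u}f\le\cH f$, the operators $T^*_{a/q,u}$ are uniformly of weak type $(1,1)$. Marcinkiewicz interpolation with Lemma~\ref{lem:l2} gives
\[
\|T^*_{a/q,u}f\|_p\lesssim B^\sigma\|f\|_p,\qquad\sigma=2(d-1)/p'.
\]
The condition $p>p_*$ says exactly that $\sigma>3k/2$. By Minkowski's inequality, for any $\epsilon>0$,
\[
\|\cT f\|_p\lesssim\|f\|_p\int_\R(1+|u|)^{-\sigma/k}\,du\ \sum_{q\ge1}q^{1+\epsilon}g(q)^\sigma.
\]
The integral converges, and we treat the sum like a singular series. For coprime $q_1,q_2$, the substitution $x=q_2x_1+q_1x_2$ gives
\[
G(a,q_1q_2,b)=G(aq_2^{k-1},q_1,b)\,G(aq_1^{k-1},q_2,b),
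\]
so $g(q_1q_2)\le g(q_1)g(q_2)$. Using Weil's bound at primes and Hua's at higher prime powers, we get
\[
\sum_{q\ge1}q^{1+\epsilon}g(q)^\sigma
\le\prod_{\varpi\text{ prime}}\Big(1+C\varpi^{1-\sigma/2+\epsilon}+C\sum_{j\ge2}\varpi^{j(1-\sigma/k+2\epsilon)}\Big).
\]
Since $\sigma>3k/2\ge9/2$, we have $1-\sigma/2<-1$ and $1-\sigma/k<-1/2$. The product therefore converges when $\epsilon$ is small. \qed

\subsection{Proof of the $\ell^2$ estimate (Lemma~\ref{lem:l2})}

We recall three textbook facts in one variable. The first two are \cite[Lemmas 4.8 and 4.2]{T}, and the third is \cite[Theorem 7.3]{V}.

\begin{vdC}
Let $\phi$ be a smooth real function on $[0,R]$ with $\phi'$ monotone.
\begin{enumerate}
\item[(a)] If $|\phi'|\le3/4$, then $\sum_{0\le n<R}e(\phi(n))=\int_0^Re(\phi(x))\,dx+O(1)$.
\item[(b)] If $|\phi'|\ge\lambda>0$, then $\int_0^Re(\phi(x))\,dx=O(1/\lambda)$.
\item[(c)] The integral $V(u,v)=\int_0^1e(ux^k+vx)\,dx$ is $O\big((1+|u|+|v|)^{-1/k}\big)$.
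\end{enumerate}
\end{vdC}

Fix $a/q$ and $u$. For the rest of the proof, $R$ ranges over $\cD(q,u)$, and we abbreviate
\[
T_R=T_{R,\,a/q+u/R^k},\qquad w_R(\xi)=W_R(a/q+u/R^k,\xi).
\]
Each real $\xi$ is uniquely of the form $\xi=b/q+\eta$ with $b\in\Z$ and $-1/2\le q\eta<1/2$. Neither $b$ nor $\eta$ depends on $R$.

\begin{lemma}\label{lem:weyl}
We have $w_R(\xi)=G(a,q,b)\,V(u,R\eta)+O\big(g(q)\log(2q)\,q/R\big)$.
\end{lemma}

\begin{proof}
Let $h$ run over the $q$ consecutive integers with $-1/2\le\eta+h/q<1/2$; one of them is $0$. Fourier inversion modulo $q$ gives $e(an^k/q)=\sum_hG(a,q,b-h)\,e((h-b)n/q)$. Hence
\[
w_R(\xi)=\frac1R\sum_hG(a,q,b-h)\sum_{0\le n<R}e(\phi_h(n)),
\]
where $\phi_h(x)=u(x/R)^k+(\eta+h/q)x$. On $[0,R]$ the derivative $\phi_h'$ is monotone. Since $k|u|/R\le1/(4q)$, it satisfies
\[
|\phi_h'|\le3/4\qquad\text{and}\qquad|\phi_h'-h/q|\le3/(4q).
\]
For $h=0$, the inner sum is $R\,V(u,R\eta)+O(1)$ by (a). For $h\ne0$ we have $|\phi_h'|\ge|h|/(4q)$ and $|h|<q$, so the inner sum is $O(q/|h|)$ by (a) and (b). Summing over $h$ proves the lemma.
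\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:l2}]
We compare $w_R$ with $\mu D_R$, where
\[
\mu(\xi)=G(a,q,b)\,V(u,0),
\qquad
D_R(\xi)=\frac1L\sum_{0\le n<L}e(qn\xi),\qquad L=\lfloor R/q\rfloor.
\]
The function $\mu$ is $1$-periodic and independent of $R$. The definition of $\cD(q,u)$ gives $q/R\lesssim(1+|u|)^{-1}$, so Lemma~\ref{lem:weyl} and (c) yield
\begin{equation}\label{eq:size}
|w_R|\lesssim B,\qquad|\mu D_R|\le|\mu|\lesssim B.
\end{equation}

Note that $D_R(\xi)=D_R(\eta)$ and $R/2\le qL\le R$. When $R|\eta|\le1$, we use the trivial bounds
\[
|V(u,R\eta)-V(u,0)|+|D_R(\eta)-1|\lesssim R|\eta|.
\]
When $R|\eta|>1$, we use (c) and the geometric series bound $|D_R(\eta)|\le(R|\eta|)^{-1}$. In both cases Lemma~\ref{lem:weyl} shows that
\[
|w_R(\xi)-\mu(\xi)D_R(\xi)|\lesssim\min\big\{R|\eta|,(R|\eta|)^{-1/k}\big\}+q/R.
\]
The sum of the right side over the powers of two $R\ge q$ is $O(1)$. Changing one factor at a time, and bounding the other $d-1$ factors by \eqref{eq:size}, we deduce that
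\begin{equation}\label{eq:compare}
\sum_R\Big|\prod_{j=1}^dw_R(\xi_j)-\prod_{j=1}^d\mu(\xi_j)D_R(\xi_j)\Big|\lesssim B^{d-1}
\end{equation}
uniformly on $\T^d$.

Let $U$ and $P_R$ be the operators with multipliers $\prod_j\mu(\xi_j)$ and $\prod_jD_R(\xi_j)$. Then
\[
T^*_{a/q,u}f\le\sup_R|P_RUf|+\Big(\sum_R|T_Rf-P_RUf|^2\Big)^{1/2}.
\]
By Plancherel's theorem and \eqref{eq:compare}, the square function has $\ell^2$ norm $\lesssim B^{d-1}\|f\|_2$. For the other term, observe that
\[
P_Rf(x)=L^{-d}\sum_{y\in Q_L}f(x-qy)
\]
is an ordinary cube average on each coset of $q\Z^d$. Applying the $\ell^2$ bound for $\cH$ on each coset, and then \eqref{eq:size}, we obtain
\[
\Big\|\sup_R|P_RUf|\Big\|_2\lesssim\|Uf\|_2\lesssim B^d\|f\|_2\lesssim B^{d-1}\|f\|_2.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:mean}}\label{sec:proofs}

Both theorems follow by balancing small radii against large ones.

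\begin{proposition}\label{prop:balance}
Let $\cR$ have density-parameter at most $\delta$. Suppose that for some $\nu>0$,
\begin{equation}\label{eq:tail}
\Big\|\sup_{r\in\cR,\ r>X}|E_rf|\Big\|_2\lesssim X^{-\nu}\|f\|_2\qquad(X\ge1).
\end{equation}
If $p_*<p\le2$ and $p\ge1+\delta/(2\nu+\delta)$, then $M_\cR$ is bounded from $\ell^{p,1}(\Z^d)$ to $\ell^{p,\infty}(\Z^d)$.
\end{proposition}

\begin{proof}
Let $\Omega\subset\Z^d$ be finite. We claim that
\begin{equation}\label{eq:restricted}
\#\{M_\cR\one_\Omega>\alpha\}\lesssim\alpha^{-p}\,\#\Omega\qquad(\alpha>0).
\end{equation}
Since $M_\cR\one_\Omega\le1$, we may assume that $\alpha<1$. Put $X=\alpha^{-1/(2\nu+\delta)}$. Each $A_r$ has norm one on $\ell^1$, so
\[
\#\Big\{\sup_{r\in\cR,\ r\le X}A_r\one_\Omega>\alpha\Big\}\lesssim\alpha^{-1}X^\delta\,\#\Omega.
\]
For the remaining radii use \eqref{eq:orthant} and \eqref{eq:pointwise}. Theorem~\ref{thm:major} and \eqref{eq:tail}, applied to the $2^d$ reflections of $\Omega$, give by Chebyshev's inequality
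\[
\#\Big\{\sup_{r\in\cR,\ r>X}A_r\one_\Omega>\alpha\Big\}\lesssim\big(\alpha^{-p}+\alpha^{-2}X^{-2\nu}\big)\,\#\Omega.
\]
Our choice of $X$ makes
\[
\alpha^{-1}X^\delta=\alpha^{-2}X^{-2\nu}=\alpha^{-1-\delta/(2\nu+\delta)}\le\alpha^{-p},
\]
which proves \eqref{eq:restricted}.

For general $f$ we have $M_\cR f\le\sum_{j\in\Z}2^{j+1}M_\cR\one_{\{|f|>2^j\}}$. As $p>1$, the quasi-norm of $\ell^{p,\infty}$ is equivalent to a norm, and so
\[
\|M_\cR f\|_{\ell^{p,\infty}}\lesssim\sum_{j\in\Z}2^j\big(\#\{|f|>2^j\}\big)^{1/p}\lesssim\|f\|_{\ell^{p,1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:minor} gives \eqref{eq:tail} with $\nu=d\theta-k$. Apply Proposition~\ref{prop:balance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Expanding the power and using orthogonality, and then \eqref{eq:MVH}, we find that
\[
\int_\T|W_R(t,\xi)|^{2s}\,dt\le\int_\T|W_R(t,0)|^{2s}\,dt\lesssim R^{-k}+R^{-2s}\lesssim R^{-k}.
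\]
The multiplier of $E_r$ is bounded by $R^k\int_{\mathfrak m_R}\prod_j|W_R(t,\xi_j)|\,dt$. Apply \eqref{eq:minorsup} to $d-2s$ of the factors and H\"older's inequality to the rest. This gives $\|E_rf\|_2\lesssim r^{-\theta(d-2s)}\|f\|_2$, whence
\[
\Big\|\sup_{r\in\cR,\ r>X}|E_rf|\Big\|_2^2\le\sum_{r\in\cR,\ r>X}\|E_rf\|_2^2\lesssim X^{\delta-2\theta(d-2s)}\|f\|_2^2.
\]
Thus \eqref{eq:tail} holds with $2\nu+\delta=2\theta(d-2s)$, and Proposition~\ref{prop:balance} applies.
\end{proof}

\section{An explicit range in Theorem~\ref{thm:main}}\label{sec:explicit}

The Sup Hypothesis entered only through \eqref{eq:minorsup}. That estimate is known for every
\[
\theta<\tau_k=\max\big\{2^{1-k},(k^2-k)^{-1}\big\},
\]
by Weyl's inequality \cite[Lemma 2.4]{V} and \cite[Theorem 5]{B3}; see also \cite[Section 3]{ACHK}. Suppose that $d>\max\{k(k+2),k/\tau_k\}$ and that $\cR$ has density-parameter at most $\delta$. Interpolating our estimate with the trivial $\ell^\infty$ bound shows, unconditionally, that $M_\cR$ is bounded on $\ell^p(\Z^d)$ for
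\[
p>\max\Big\{p_*,\ 1+\frac{\delta}{2(d\tau_k-k)+\delta}\Big\}.
\]
For small $\delta$ this range extends below $d/(d-k)$. For the full set of radii, the finer minor arc analysis of \cite{ACHK} gives a better range.

\end{document}
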